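\documentclass[12pt]{article}
\title{On smoothings of {\bf Q}-factorial symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\g{{\mathfrak g}}
\def\C{{\mathbf C}}
\def\Spec{\mathop{\rm Spec}}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\git{/\!\!/}

\begin{document}
\maketitle

\section{Introduction}

This paper continues the study of the smoothing question in Namikawa's paper [Na 1]. He proved that a complex projective symplectic variety with {\bf Q}-factorial terminal singularities keeps its singularities under every flat deformation. Thus the factorial singular moduli spaces of sheaves of O'Grady [O] and Kaledin--Lehn--Sorger [K-L-S] cannot be smoothed to new symplectic manifolds. The proof is global and uses Hodge theory, so it applies neither to a germ nor in positive characteristic. The later local theory [Na 2] treats Poisson deformations, but a flat deformation of a germ is not required to carry a Poisson bracket.

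Let $x$ be a closed point of a scheme $X$ of finite type over an algebraically closed field $k$. Let $D$ be a complete discrete valuation ring with residue field $k$ and uniformizer $t$; mixed characteristic is allowed. A {\em smoothing} of $(X,x)$ over $D$ is a flat, complete, Noetherian local $D$-algebra $\O$ such that $\O/t\O\cong\hat{\O}_{X,x}$ and $\O[1/t]$ is regular. An algebraic or complex analytic smoothing gives one by completion.
\vspace{0.2cm}

{\bf Problem}. {\em Can a {\bf Q}-factorial terminal symplectic singularity be smoothed, once we forget both the symplectic form and the compact variety around it? Can O'Grady's spaces be smoothed in positive or mixed characteristic?}
\vspace{0.2cm}

We treat Hamiltonian reductions and moduli spaces of sheaves. Let $G$ be a complex reductive group, and let $V$ be a symplectic $G$-module with quadratic moment map $\mu:V\to\g^*$. Put $\Sigma:=\mu^{-1}(0)$, and let $\Sigma^0\subset\Sigma$ be the open set of points whose orbits are closed and free. Consider the conditions
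\vspace{0.15cm}

(a) $\Sigma\setminus\Sigma^0$ has codimension at least $3$ in $\Sigma$;

(b) the points with infinite stabilizer have codimension at least $4$ in $\Sigma$.
\vspace{0.15cm}

\noindent
Under these conditions $\Sigma\git G$ is a terminal symplectic variety, and it is {\bf Q}-factorial exactly when $(\g^*)^G=0$ (see Remark 1).
\vspace{0.2cm}

{\bf Main Theorem}. {\em (1) Assume (a) and (b). If $G\neq 1$ and $(\g^*)^G=0$, then the vertex of $\Sigma\git G$ has no smoothing.

(2) Let $S$ be a polarized K3 or abelian surface over an algebraically closed field $k$ of any characteristic. Let $E$ be a stable sheaf on $S$ with $\dim\Ext^1(E,E)=2g\geq 4$. Let $m\geq 2$ be invertible in $k$, and assume $(m,g)\neq(2,2)$. Then the point $[E^{\oplus m}]$ of the moduli space of semistable sheaves has no smoothing over any $D$.}
\vspace{0.2cm}

For finite $G$, part (1) follows from Schlessinger's rigidity theorem [Sch]. In general these singularities are {\em not} rigid (Proposition 1). So the non-smoothability in [Na 1] is a local phenomenon for them, although the local triviality is not.
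\vspace{0.2cm}

{\bf Example}. Let $V=W\oplus W^*$. Suppose that the orbits in $W$ are closed and free outside codimension $3$, and that $\{w:\dim G_w=r\}$ has codimension at least $r+4$ for every $r\geq1$. The fibre of $\Sigma\to W$ over $w$ has dimension $\dim W-\dim G+\dim G_w$, so (a) and (b) hold. This covers all $4$-large modules with trivial principal isotropy, in the terminology of [H-S-S]. For semisimple $G$, Bellamy and Schedler [B-S] proved that these reductions have no symplectic resolution. Main Theorem shows that they have no smoothing of any kind.
\vspace{0.2cm}

In the last section we deduce two results on the moduli space $M(v)$ of semistable sheaves with Mukai vector $v$. The first decides smoothability at every point.
\vspace{0.2cm}

{\bf Corollary 1}. {\em Let $k=\C$, let $v^2>0$, and let the polarization be $v$-general in the sense of [K-L-S]. Let $x=[\bigoplus E_i^{\oplus n_i}]\in M(v)$, where the $E_i$ are stable and pairwise non-isomorphic, and put $d:=\gcd(n_i)$. The analytic germ $(M(v),x)$ has a complex analytic smoothing if and only if $d=1$, or $d=2$ and $v^2=8$.}
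\vspace{0.2cm}

{\bf Corollary 2}. {\em Let $k$ be arbitrary, and let $v$ be the Mukai vector of a stable sheaf, with $v^2\geq2$. Let $m\geq2$ and $(m,v^2)\neq(2,2)$. If $M(mv)$ is the closed fibre of a flat $D$-scheme of finite type with smooth generic fibre, then $k$ has characteristic $p>0$ and $m$ is a power of $p$.}
\vspace{0.2cm}

In particular, O'Grady's spaces $M_c$ with $c\geq6$ even have no smoothing, in equal or mixed characteristic, when $\mathrm{char}\,k\neq2$.
\vspace{0.2cm}

{\bf Remark 1}. Under (a) and (b), the cone $\Sigma$ is a complete intersection which is smooth in codimension $3$. It is therefore factorial, and the class group of $\Sigma\git G$ is $\mathrm{Hom}(G,\C^*)$. The complement of the symplectic manifold $\Sigma^0/G$ has even codimension, at least $3$ and hence at least $4$. So $\Sigma\git G$ is symplectic and terminal. These arguments are those of [K-L-S], [H-S-S] and [B-S]; they only serve to interpret the hypotheses.
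\vspace{0.2cm}

{\bf Remark 2}. (1) We do not settle the first question of Problem in general. Our proofs need a quotient presentation, and they say nothing about a symplectic singularity for which none is available.

(2) Comparing deformations of a quotient with equivariant deformations by means of depth goes back to [Sch]; Christophersen and Kleppe [C-K] developed it for reductive groups. Lemmas 1 and 3 are of this kind. Deducing freeness of a module from the depth of its endomorphisms is an idea of Auslander [Au]. In part (2) the group $PGL_m$ need not be linearly reductive, so we use only the nearby points whose stabilizer is a torus. A smoothing produces units along these points, somewhat as in Friedman's $d$-semistability condition [Fr], and the symmetric group forces a contradiction.

\section{Proof of Main Theorem}

(i) {\bf Depth}: Let $\A$ be a Noetherian local ring, $t$ an element of its maximal ideal, and $\mathfrak a$ an ideal. Let $L$ be a finite $\A$-module without $t$-torsion. Then
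\begin{equation}\label{depth}
H^i_{\mathfrak a}(L/tL)=0\ \ (i\leq2)\quad\Longrightarrow\quad H^i_{\mathfrak a}(L)=0\ \ (i\leq2).
\end{equation}
Indeed, $t$ followed by an $L/tL$-regular sequence in $\mathfrak a$ is $L$-regular, and such a sequence may be permuted.
\vspace{0.2cm}

(ii) {\bf Deformations of a reduction}: Assume (a) and (b). Put $X:=\Sigma\git G$ and $U:=\Sigma^0/G$, and write $\pi:\Sigma^0\to U$ for the quotient map. The dense open set $\Sigma^0$ is smooth of codimension $\dim G$ in $V$. Hence $\Sigma$ is a normal complete intersection. With $Z:=\Sigma\setminus\Sigma^0$ we get
\begin{equation}\label{shell}
H^i_Z(\O_\Sigma)=0\quad(i\leq2).
\end{equation}
An element $F\in(\C[V]\otimes\g^*)^G$ gives a first order deformation $\{\mu=\epsilon F\}\git G$ of $X$. Let $\kappa(F)\in T^1_X$ be its class.
\vspace{0.2cm}

{\bf Lemma 1}. {\em The map $\kappa$ induces an isomorphism
$$\mathrm{Coker}\big[\,d\mu:(\C[\Sigma]\otimes V)^G\to(\C[\Sigma]\otimes\g^*)^G\,\big]\cong T^1_X.$$}

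{\em Proof}. By (\ref{shell}), $X$ has depth at least $2$ along $X\setminus U$. So the restriction $T^1_X=\Ext^1(\Omega^1_X,\O_X)\to H^1(U,\Theta_U)$ is injective. On $\Sigma^0$ there are exact sequences
$$0\to\Theta_{\Sigma^0}\to V\otimes\O\stackrel{d\mu}{\to}\g^*\otimes\O\to0,$$
$$0\to\g\otimes\O\to\Theta_{\Sigma^0}\to\pi^*\Theta_U\to0.$$
By (\ref{shell}) we have $H^0(\Sigma^0,\O)=\C[\Sigma]$ and $H^1(\Sigma^0,\O)=0$. Thus $H^1(\Theta_{\Sigma^0})$ is the cokernel of $d\mu$ on global sections, and it injects into $H^1(\pi^*\Theta_U)$. This injection is onto provided that
$$H^2(\Sigma^0,\g\otimes\O)\to H^2(\Sigma^0,V\otimes\O)$$
is injective. Now $H^2(\Sigma^0,\O)=H^3_Z(\O_\Sigma)$. As $\Sigma$ is Cohen--Macaulay, this module injects into the sum of its localizations at the codimension $3$ points of $\Sigma$ lying in $Z$. At those points the stabilizers are finite by (b), so $\g\otimes\O\to V\otimes\O$ is a split injection there. The required injectivity follows.

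Taking invariants, we find that the cokernel in the statement maps isomorphically onto $H^1(U,\Theta_U)$. This map is $\kappa$ followed by restriction. Q.E.D.
\vspace{0.2cm}

(iii) {\bf Proof of part (1)}: Here $D=\C[[t]]$. Let $Q$ be the completion of $\C[V]^G$ at the origin. For $F\in(\C[V]\otimes\g^*)^G\otimes_{\C[V]^G}Q[[t]]$ we put
$$\B_F:=\big(\C[V]\otimes_{\C[V]^G}Q[[t]]\big)/(\mu-tF),\qquad \A_F:=\B_F^G.$$
The components of $\mu$ form a regular sequence, and the isotypic parts are finite over $Q[[t]]$. Hence $\B_F$ has no $t$-torsion, and $\A_F$ is a flat deformation of $\hat{\O}_{X,0}$.

Every flat deformation is of this form. In fact, suppose that it is isomorphic to $\A_F$ modulo $t^n$. The two liftings modulo $t^{n+1}$ differ by an element of $T^1_X\otimes\hat{\O}_{X,0}$. By Lemma 1, this difference is removed by adding a suitable $t^{n-1}F'$ to $F$. We then pass to the limit.

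Write $\A=\A_F$ and $\B=\B_F$, and assume that $\A[1/t]$ is regular. For a $G$-module $W$ put $L_W:=(\B\otimes W)^G$. Let $\mathcal Z\subset\Spec\A$ be the set of points over which the closed geometric orbit is not free. Near a point outside $\mathcal Z$, the module $L_W$ generates $\B\otimes W$, by linear reductivity. Taking $W$ faithful, we see that all stabilizers there are trivial. So $\mathcal Z$ is closed, and $\Spec\B$ is a $G$-torsor over its complement (cf. [Al]). By (\ref{depth}) and (\ref{shell}), every $L_W$ has depth at least $3$ along $\mathcal Z$.

The value of $F$ at $0\in V$ lies in $(\g^*)^G[[t]]=0$. Hence the origin solves $\mu=tF$ over $\C[[t]]$. Its stabilizer is $G\neq1$, so $\mathcal Z$ has a generic point $\mathfrak p$ with $t\notin\mathfrak p$. The ring $R:=\A_{\mathfrak p}$ is regular of dimension at least $3$. Let $R^0$ be its punctured spectrum.

Fix a faithful $W$ and put $L:=(L_W)_{\mathfrak p}$. On $R^0$ it is locally free of rank $\dim W$, and its endomorphism sheaf is given by $L_{\mathrm{End}\,W}$. The depth estimates for these two modules give
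$$\Ext^1_R(L,L)\hookrightarrow H^1(R^0,\mathcal{E}nd\,L)=0.$$
A finite module $L$ over a regular local ring with $\Ext^1(L,L)=0$ is free [J]. So $L$ is free, and so is $L':=(L_{W^*})_{\mathfrak p}$. The pairing $L\times L'\to R$ is perfect on $R^0$, hence perfect. Evaluate dual bases at a geometric point of the closed orbit over $\mathfrak p$. We obtain a basis of $W$ fixed by the stabilizer of that point. Therefore the stabilizer is trivial, which contradicts $\mathfrak p\in\mathcal Z$. This proves (1).
\vspace{0.2cm}

(iv) {\bf Torus charts}: From now on we use the notation of part (2). Let $M$ be the moduli space containing $x=[E^{\oplus m}]$ (see [La] for positive characteristic). Let $N$ be the moduli space of stable sheaves with the Mukai vector of $E$. The Picard scheme of $S$ is smooth, so obstructions to deforming a sheaf are traceless (cf. [H-L, 4.5]). In particular, $N$ is smooth of dimension $2g$. Let $N^{(m)}\subset N^m$ be the complement of the diagonals.

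Take a closed point $(E_1,\dots,E_m)\in N^{(m)}$. The sheaf $F=\bigoplus E_i$ has automorphism group $\mathbf{G}_m^m$; let $T$ be its quotient by the scalars. For $i\neq j$, the space $V_{ij}:=\Ext^1(E_i,E_j)$ has dimension $2g-2$, and $\Ext^2(E_i,E_j)=0$. The traces identify $\Ext^2(F,F)$ with $k^m$. The Yoneda square on $\Ext^1(F,F)$ then has components
$$q_i=\sum_{j\neq i}w_{ij},\qquad \sum_i q_i=0,$$
where $w_{ij}=-w_{ji}$ is the Serre pairing, viewed as a quadratic form on $V_{ij}\oplus V_{ji}$.

By the \'etale slice theorem, there is an affine $T$-scheme $Y=\Spec B$ with a fixed point representing $F$, and an \'etale map $Y\git T\to M$, such that $[Y/\mathbf{G}_m^m]$ is the pull-back of the stack of semistable sheaves. This holds in every characteristic, because the stabilizer is a torus [B-R]. We call $Y$ a {\em chart}, and we shrink $Y\git T$ freely. Write $B=\bigoplus B_\chi$, where $\chi\in\mathbf Z^m$ has sum zero. Let $J\subset B$ be the ideal generated by the $B_\chi$ with $\chi\neq0$. The fixed scheme $Y^T=\Spec B/J$ parametrizes ordered direct sums, and is \'etale over $N^{(m)}$.

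Choose frames of the bundles $V_{ij}$ on $Y^T$ which are dual for the Serre pairings. We write $z_{ij}$ for the tuple of coordinates on $V_{ij}$, and $z$ for all of these together. They give a basis of $J/J^2$, and the $q_i$ become polynomials in $z$ with integer coefficients. Let $z^{(i)}$ be the variables other than the $z_{ij}$ and $z_{ji}$ $(j\neq i)$. Let $B^{(i)}$ be the quotient of $B$ by the ideal generated by the $B_\chi$ with $\chi_i\neq0$.
\vspace{0.2cm}

{\bf Lemma 2}. {\em (1) The ring $k[z]/(q_1,\dots,q_m)$ is a domain and a complete intersection of codimension $m-1$. Moreover
$$\gr_JB=\O(Y^T)[z]/(q_1,\dots,q_m).$$

(2) The ring $\gr_JB^{(i)}$ is the quotient of $\O(Y^T)[z^{(i)}]$ by the restrictions of any $m-2$ of the $q_j$ with $j\neq i$. These restrictions form a regular sequence and generate a prime ideal of $k[z^{(i)}]$.

(3) Let $\mathfrak b\subset B_0$ be the ideal of the locus over which $Y$ is not a $T$-torsor. Then $H^i_{\mathfrak b}(B_\chi)=0$ for $i\leq2$ and all $\chi$, and $H^3_{\mathfrak b}(B_0)=0$.}
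\vspace{0.12cm}

{\em Proof}. (1) The $w_{ij}$ with $i<j$ are split quadratic forms of rank at least $4$ in disjoint variables. So the map $z\mapsto(w_{ij})_{i<j}$ is flat with geometrically integral fibres. The scheme $\{q=0\}$ is the inverse image of a linear subspace of codimension $m-1$. This gives the first assertion.

At a closed point of $Y^T$, the completion of $Y$ is the miniversal deformation space of the corresponding sheaf. It is defined in $k[[u,z]]$ by $m-1$ invariant equations with quadratic terms $q_1,\dots,q_{m-1}$. Here $u$ denotes coordinates on $\bigoplus\Ext^1(E_i,E_i)$. The equations lie in $(z)^2$, since they are invariant and $N$ is smooth. Their parts of degree $2$ in $z$ form a regular sequence, so they define $\gr_J$. Thus $\gr_JB$ is defined by a subbundle of $\mathrm{Sym}^2(J/J^2)$. At every closed point its fibre is spanned by the $q_i$. Since $Y^T$ is reduced, (1) follows.

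(2) The scheme $\Spec B^{(i)}$ is the fixed scheme of the $i$-th factor $\mathbf{G}_m$. It parametrizes a deformation of $E_i$ together with a deformation of $\bigoplus_{j\neq i}E_j$. Apply (1) to the latter sum.

(3) Lift $z$ to homogeneous elements of $B$. At a point of $Y$, draw an arrow $i\to j$ when $z_{ij}\neq0$. Suppose that any two vertices are joined by oriented paths in both directions. Then each $B_\chi$ contains a monomial which is non-zero at this point, so the point lies over the torsor locus. Otherwise there is a partition of $\{1,\dots,m\}$ into non-empty sets $I,I'$ with $z_{ij}=0$ for all $i\in I$, $j\in I'$. Put $\nu:=(2g-2)|I||I'|$. Our assumption on $(m,g)$ gives $\nu\geq4$.

We estimate dimensions on the cone $\{q=0\}$, using (1). The equations $z_{ij}=0$ define a linear subspace of codimension $\nu$, in which the $q_i$ cut out codimension $m-2$. So the corresponding locus has codimension at least $\nu-1\geq3$ in $Y$. Its image in $Y\git T$ does not change if we also impose $z_{ji}=0$. After that the acting torus has rank $m-2$, so the image has codimension at least $2\nu-2\geq6$.

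Finally, $Y$ is a local complete intersection. The quotient $Y\git T$ is Cohen--Macaulay, because $k[[u,z]]^T$ is so by Hochster's theorem and the equations form a regular sequence of invariants. This gives (3). Q.E.D.
\vspace{0.2cm}

{\bf Remark 3}. The same count applies to a polystable sum of pairwise non-isomorphic stable sheaves with $\dim\Ext^1(E_i,E_j)\geq2$ for $i\neq j$. It then gives $\nu-1\geq1$. Hence such a sum is a limit of stable sheaves.
\vspace{0.2cm}

(v) {\bf Lifting the charts}: Assume that $\O$ is a smoothing of $(M,x)$. Let $P$ be the spectrum of the completed local ring of $N^m$ at $(E,\dots,E)$, and let $P^0\subset P$ be the complement of the diagonals. The direct sum map $N^m\to M$ is quasi-finite. So $P$ is an open and closed part of $N^m\times_M\Spec\hat{\O}_{M,x}$.

Pull the charts back to $\Spec\hat{\O}_{M,x}$, keeping the same notation. This base change is flat, so Lemma 2 remains valid. We use only the open and closed part $P'\subset Y^T$ which lies over $P^0$. The schemes $P'$ form an \'etale cover of $P^0$.

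The \'etale algebra $B_0$ lifts uniquely over each $\O/t^n\O$. Let $\A$ be the limit of these liftings. For $s\in P'$, let $\hat{\A}$ be the completed local ring of $\A$ at $s$. It is the completed local ring of an \'etale $\O$-algebra. Since $\O$ is excellent, $\hat{\A}[1/t]$ is regular.
\vspace{0.2cm}

{\bf Lemma 3}. {\em (1) There is a graded algebra $\B=\bigoplus\B_\chi$ without $t$-torsion, with $\B_0=\A$, with each $\B_\chi$ finite over $\A$, and with $\B/t\B=B$. It is unique up to an $\A$-isomorphism which is the identity modulo $t$.

(2) Put $\hat{\B}:=\B\otimes_{\A}\hat{\A}$. For each $\chi$, the ideal $\hat{\B}_\chi\hat{\B}_{-\chi}\subset\hat{\A}$ contains a power of $t$.}
\vspace{0.12cm}

{\em Proof}. (1) On $U:=\Spec B_0\setminus V(\mathfrak b)$ the modules $B_\chi$ are line bundles $L_\chi$. By Lemma 2,
$$H^0(U,L_\chi)=B_\chi,\qquad H^1(U,L_\chi)=0,\qquad H^2(U,\O_U)=0.$$
So, for $\chi$ in a basis of the character lattice, $L_\chi$ lifts successively to the thickenings $U_n\subset\Spec\A/t^n\A$. The liftings are unique up to compatible isomorphisms. Define the liftings for the other $\chi$ by tensor products. All sections lift, since $H^1$ vanishes. The limit of the algebras of sections is $\B$. Any algebra as in the statement is recovered from its line bundles on the $U_n$ in this way, which gives uniqueness.

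(2) Put $\mathfrak a:=\hat{\B}_\chi\hat{\B}_{-\chi}$. Modulo $t$, its zero set lies in $V(\mathfrak b)$. By (\ref{depth}), the modules $\hat{\A}$ and $\hat{\B}_{\pm\chi}$ have depth at least $3$ along $V(\mathfrak a)$. Outside $V(\mathfrak a)$, the $\hat{\B}_{\pm\chi}$ are mutually inverse line bundles. On the regular scheme $\Spec\hat{\A}[1/t]$, a line bundle extends across a closed set of codimension at least $2$. So both modules are invertible there, and their pairing is perfect. Hence $\mathfrak a[1/t]=(1)$. Q.E.D.
\vspace{0.2cm}

(vi) {\bf The smoothing parameters}: Let $\mathcal J\subset\B$ be the ideal generated by the $\B_\chi$ with $\chi\neq0$. Put
$$\mathfrak c:=t\mathcal J_0+(\mathcal J^3)_0\subset\A,$$
where the subscript means the part of weight zero. Lift $z$ to homogeneous elements of $\B$.
\vspace{0.2cm}

{\bf Lemma 4}. {\em Near $s\in P'$ there is an integer $e\geq1$ such that $\A/\mathcal J_0$ is flat over $D/t^eD$. Moreover, there are unique functions $\varphi_1,\dots,\varphi_m$ on $P'$ near $s$ such that
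\begin{equation}\label{phi}
q_i(z)+t^e\varphi_i\equiv0\pmod{\mathfrak c}.
\end{equation}
The germ of each $\varphi_i$ at $s$ is zero or a unit, and at least one is a unit.}
\vspace{0.12cm}

{\em Proof}. The ideal $(t)+\mathcal J_0$ kills $t^e$ modulo $\mathfrak c$, so (\ref{phi}) makes sense. By faithful flatness we may work in $\hat{\A}$.

Let $\bar R$ be the completed local ring of $P'$ at $s$. It is regular and $k$ is perfect. So it lifts to a flat, formally smooth, complete local $D$-algebra $R$, and $R\to\bar R$ lifts to $R\to\hat{\A}$ ([EGA, $0_{\rm IV}$, \S19]). Let $R\{z\}$ be obtained from $R[z]$ by base change to the completion of $R[z]^T$ at its homogeneous maximal ideal.

By Lemma 2 and completeness of each weight space, $R\{z\}\to\hat{\B}$ is surjective. As $\hat{\B}$ has no $t$-torsion, relations lift from the closed fibre. Hence the kernel is generated by invariant elements $f_1,\dots,f_m$ with
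$$\sum f_j=0,\qquad f_j\equiv q_j\pmod{(t)+(z)^3}.$$
Let $e\in\{1,2,\dots,\infty\}$ be the smallest $t$-adic order of the constant terms $f_j(0)\in R$.

Fix $i$, and set all $z_{ij}$ and $z_{ji}$ equal to zero. We denote this restriction by a prime. Choose a set $K$ of $m-2$ indices different from $i$, and put
$$C:=\big(R\{z^{(i)}\}/(f_j':j\in K)\big)^T.$$
By Lemma 2 (2), the local ring $C$ has no $t$-torsion. The ring $C/tC$ is a domain, since its associated graded ring is one. The same lemma shows that $f'_i$ lies in the ideal of the $f'_j$ $(j\in K)$ modulo $t$. Thus
$$f_i'=\sum_{j\in K}a_jf_j'+th$$
with invariant elements $a_j$ and $h$. We have $q_i'=0$, and the $q'_j$ $(j\in K)$ are linearly independent. Comparing quadratic terms, we get $a_j(0)\in tR$. After changing $h$ we may assume $a_j(0)=0$. Then
\begin{equation}\label{h}
t\,h(0)=f_i(0).
\end{equation}

The ring $C/(th)$ is the weight zero part of $\hat{\B}/(\hat{\B}_\chi:\chi_i\neq0)$. By Lemma 3 (2), it is killed by a power of $t$. So $h$ divides a power of $t$ in $C$. Since $t$ is a prime element and a non-zero divisor, $h=t^b\cdot(\mathrm{unit})$ in $C$ for some $b\geq0$.

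If $e=\infty$, then $z\mapsto0$ defines a homomorphism $C\to R$. By (\ref{h}) it sends $h$ to zero, which is impossible. So $e$ is finite, and $z\mapsto0$ defines a homomorphism $C\to R/t^eR$. Write $f_j(0)=t^e\phi_j$, and let $\varphi_j\in\bar R$ be the reduction of $\phi_j$. By (\ref{h}),
$$t^{e-1}\phi_i=t^b\cdot(\mathrm{unit})\quad\mbox{in }R/t^eR.$$
Hence $\varphi_i$ is zero or a unit. This holds for every $i$, and some $\varphi_i$ is non-zero by the choice of $e$. In particular, $\hat{\A}/\mathcal J_0\hat{\A}=R/t^eR$.

Invariant elements have no terms linear in $z$. So the relation $f_i=0$ gives (\ref{phi}), and
$$\hat{\A}/\mathfrak c\hat{\A}=\big(R/t^{e+1}R\ \oplus\ \bar R[z]^T_2\big)\Big/\sum_j\bar R\cdot(t^e\phi_j,\,q_j).$$
Here the subscript $2$ denotes the quadratic part. The only linear relation among the $q_j$ is $\sum q_j=0$, and $\sum\phi_j=0$ as well. Thus $R/t^{e+1}R$ injects into this quotient, which proves that the $\varphi_i$ are unique. Q.E.D.
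\vspace{0.2cm}

Let us finish the proof of part (2). We first check that the $\varphi_i$ do not depend on the choices made. Another lifting of $z$ differs from the given one by elements of $t\mathcal J+\mathcal J^2$. This does not change $q_i(z)$ modulo $\mathfrak c$, and neither does a change of dual frames. The algebra $\B$ is unique by Lemma 3.

Two charts over the same closed point of $N^{(m)}$ are \'etale locally isomorphic over the stack of sheaves. Indeed, each is the $\mathbf G_m^m$-torsor associated with $m$ line bundles on that stack. Near a closed point with linearly reductive stabilizer, a line bundle is determined by the character of the stabilizer on its fibre. Such an isomorphism of charts respects the forms $q_i$, since they are defined by the Yoneda product and the trace.

So $e$ is constant on the integral scheme $P^0$, and the $\varphi_i$ descend to regular functions on $P^0$. By (\ref{phi}) and uniqueness,
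$$\varphi_1+\dots+\varphi_m=0.$$
The symmetric group $\mathfrak S_m$ acts on $P$ over $M$, and renumbering the summands takes charts to charts. Hence $\mathfrak S_m$ permutes the $\varphi_i$ transitively. By Lemma 4 they are therefore all units on $P^0$.

The scheme $P$ is regular and $P\setminus P^0$ has codimension $2g\geq2$. So the $\varphi_i$ extend to units on $P$. The closed point of $P$ is fixed by $\mathfrak S_m$; hence all the $\varphi_i$ take the same value $c\in k^*$ there. We obtain $mc=0$. This contradicts the invertibility of $m$ in $k$, and Main Theorem is proved.

\section{Applications}

We begin by showing that part (1) cannot be improved to a rigidity statement. We then prove the two corollaries.
\vspace{0.2cm}

{\bf Proposition 1}. {\em Assume (a) and (b), and let $F:V\to\g^*$ be a non-zero equivariant linear map. Then $\{\mu=tF\}\git G$ is a flat deformation of $\Sigma\git G$ which is non-trivial at the vertex, already to first order.}
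\vspace{0.12cm}

{\em Proof}. The module $T^1_X$ is graded, so it suffices to show $\kappa(F)\neq0$. Suppose $\kappa(F)=0$. By Lemma 1 and a comparison of degrees, there is a vector $v\in V^G$ with $F(w)=d\mu_w(v)$ for all $w\in V$. Let $\omega$ be the symplectic form. For $\xi\in\g$ we have, up to sign,
$$d\mu_w(v)(\xi)=\omega(\xi w,v)=-\omega(w,\xi v)=0.$$
So $F=0$, a contradiction. Q.E.D.
\vspace{0.2cm}

For example, take $G=PGL_m$ and $V=\g^{\oplus2g}$ with $g$ large. The equation $\sum[x_i,y_i]=tx_1$ gives a non-trivial deformation of a {\bf Q}-factorial terminal symplectic singularity. By Main Theorem, neither this nor any other deformation is a smoothing.
\vspace{0.2cm}

{\em Proof of Corollary 1}. All the $v(E_i)$ are positive multiples of one primitive vector of square at least $2$. So each $E_i$ moves in a family of positive dimension, and $\bigoplus E_i^{\oplus n_i/d}$ is a limit of sums of pairwise non-isomorphic stable sheaves. By Remark 3, it is a limit of stable sheaves $E$. Hence every neighbourhood of $x$ contains a point $[E^{\oplus d}]$, with $2g=v^2/d^2+2$. An analytic smoothing of $(M(v),x)$ smooths all nearby points. By Main Theorem (2), this forces $d=1$ or $(d,g)=(2,2)$. In the second case $v^2=8$.

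Conversely, suppose $d=2$ and $v^2=8$. Then $M(v)$ has a projective symplectic resolution ([O], [L-S]), so it is smoothable by [Na 1, Corollary 2].

Suppose $d=1$. By the formality theorem ([B-Z], [B-M-M]), the germ is isomorphic to the vertex of $\mu^{-1}(0)\git G$. Here $G=(\prod GL_{n_i})/\C^*$, and $\mu$ is the moment map on the representations of the Ext-quiver with dimension vector $n=(n_i)$. The map $\mu$ is flat, because its zero fibre is a complete intersection [K-L-S, \S3]. Since $n$ is primitive, we can choose a central element $\lambda=(\lambda_i)$ with $\lambda\cdot n=0$ and $\lambda\cdot n'\neq0$ for all $0<n'<n$. Taking traces, we see that every representation in $\mu^{-1}(t\lambda)$ is simple when $t\neq0$. So $G$ acts freely on this level, and $\mu$ is smooth along it. Therefore $\mu^{-1}(\C\lambda)\git G\to\C$ is a smoothing. Q.E.D.
\vspace{0.2cm}

{\em Proof of Corollary 2}. Suppose that $m$ has a prime factor $l$ which is invertible in $k$, and put $n:=m/l$. Apply Remark 3 to a sum of $n$ distinct stable sheaves with Mukai vector $v$. We get a stable sheaf $E$ with Mukai vector $nv$, and $2g=n^2v^2+2\geq4$. Since $(m,v^2)\neq(2,2)$, we have $(l,g)\neq(2,2)$. Completing the given $D$-scheme at $[E^{\oplus l}]$ yields a smoothing of this point. This contradicts Main Theorem (2). Q.E.D.

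\end{document}
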